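\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\BH{\mathbb H}
\def\BT{\mathbb T}
\def\BX{\mathbb X}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\ff{\mathfrak f}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\ep{\epsilon}
\def\z{\zeta}
\def\w{\omega}
\def\g{\gamma}
\def\SL{\mathrm{SL}}
\def\reg{\mathrm{reg}}

\begin{document}

\title[Zeta values, random power series and Iwasawa invariants]{Zeta values of real quadratic fields, random power series and Iwasawa invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
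The values at negative integers of a partial zeta function of a real quadratic field are interpolated by $p-1$ power series over $\BZ_p$. We prove that these series become independent and Haar distributed along an explicit sequence of ray class groups of any given real quadratic field. The same holds for the ideal classes of all real quadratic fields ordered by regulator, apart from a trivial zero. Consequently the $\mu$-invariant vanishes for almost every class, the $\lambda$-invariant obeys a geometric law, and every system of residues allowed by the Kummer congruences occurs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the $p$-adic distribution of the values of partial zeta functions of real quadratic fields, at all nonpositive integers at once. The main idea is to regard these values as winding numbers of Siegel functions along closed orbits. Their residues modulo $p^e$ then record the monodromy of the orbits in finite covers.

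\subsection{Zeta functions}

Let $K$ be a real quadratic field of discriminant $D$, and let $\ep>1$ generate its totally positive units. For a narrow ray class $C$ modulo an ideal $\ff$, set
$$
\z(C,s)=\sum_{\fa\in C}N\fa^{-s},
$$
summed over integral ideals. The numbers $\z(C,-k)$, for $k\ge0$, are rational. When $\ff=1$, the class $C$ corresponds to a periodic continued fraction with period $(b_0,\dots,b_{r-1})$. Garoufalidis and Pommersheim \cite{GP}, continuing work of Siegel, Shintani and Zagier, used the Todd class of a cone to write the suitably normalized values as polynomials in the $b_i$. Our question is which numbers such formulas produce, and how often.

The known restrictions are the Kummer congruences. Throughout, $p$ is an odd prime which is unramified in $K$ and prime to $\ff$, and $u=1+p$. Let $\z^*(C,s)$ be the part of $\z(C,s)$ coming from ideals prime to $p$. By Coates--Sinnott \cite{CS} and Deligne--Ribet \cite{DR}, there are unique power series $F_{C,i}\in\BZ_p[[T]]$, indexed by $i\in\BZ/(p-1)$, and a unique $r_C\in\BZ_p$, such that for $k\ge0$ with $k\equiv i \bmod (p-1)$,
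\begin{equation}
\label{eq.interp}
\z^*(C,-k)=
\begin{cases}
F_{C,i}(u^k-1) & \text{if } i\ne-1,\\[2pt]
F_{C,i}(u^k-1)+\dfrac{r_C}{u^{k+1}-1} & \text{if } i=-1.
\end{cases}
\end{equation}
The term involving $r_C$ accounts for the pole at $s=1$.

\begin{definition}
The \emph{Iwasawa series} of $C$ is the point $F_C=(F_{C,i})_i$ of the compact group $\Lambda=\BZ_p[[T]]^{p-1}$. The Iwasawa series of a sequence of finite sets of classes \emph{equidistribute} in a closed subgroup $W$ of $\Lambda$ if their normalized counting measures converge weakly to the Haar probability measure of $W$.
\end{definition}

Our first theorem concerns a single field, and involves no average over the modulus. For a prime number $n$, let $\ff_n$ be the ideal generated by $1+\ep+\dots+\ep^{n-1}$. It is prime to $p$ when $n$ is large.

\begin{theorem}
\label{thm.ray}
Let $K$ be any real quadratic field and $p$ an odd prime unramified in $K$. As $n\to\infty$ through the primes, the Iwasawa series of the narrow ray classes modulo $\ff_n$ equidistribute in $\Lambda$.
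\end{theorem}

We now take $\ff=1$ and let the field vary. Let $\mathcal F^+(X)$ (resp.\ $\mathcal F^-(X)$) be the set of pairs $(K,A)$, where $K$ is a real quadratic field with $\ep\le X$ in which $p$ splits (resp.\ is inert), and $A$ is a narrow ideal class of $K$. In the inert case $\z^*(A,s)=(1-p^{-2s})\z(A,s)$ vanishes at $s=0$, so $F_A$ lies in the subgroup
$$
\Lambda_0=\{F\in\Lambda \mid F_0(0)=0\}.
$$

\begin{theorem}
\label{thm.class}
Let $p$ be an odd prime. As $X\to\infty$, the Iwasawa series of the classes in $\mathcal F^+(X)$ equidistribute in $\Lambda$, and those of the classes in $\mathcal F^-(X)$ equidistribute in $\Lambda_0$.
\end{theorem}

\subsection{Iwasawa invariants}

For a nonzero $F=\sum a_jT^j\in\BZ_p[[T]]$, let $\mu(F)$ be the least valuation of a coefficient, and $\lambda(F)$ the first index at which it is attained. Ferrero and Washington \cite{FW} proved that $\mu=0$ for the $p$-adic $L$-functions of Dirichlet characters. We obtain a statistical analogue over real quadratic fields.

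\begin{corollary}
\label{cor.mu}
In each family of Theorems \ref{thm.ray} and \ref{thm.class}, the proportion of classes with $\mu(F_{C,i})=0$ for all $i$ tends to $1$. The $p-1$ invariants $\lambda(F_{C,i})$ are asymptotically independent, and each takes the value $j\ge0$ with limiting frequency $(1-1/p)p^{-j}$. For $\mathcal F^-$ one must replace $\lambda(F_{C,0})$ by $\lambda(F_{C,0})-1$.
\end{corollary}

\subsection{Congruences}

Let $I$ be a finite set of integers $k\ge0$ with $k\not\equiv-1\bmod(p-1)$. We say that $(c_k)\in\BQ_p^I$ \emph{satisfies the Kummer congruences} if $\sum a_kc_k\in\BZ_p$ whenever the polynomial $\sum_{k\in I}a_kx^k\in\BQ_p[x]$ maps $\BZ_p^\times$ to $\BZ_p$. The vectors $(\z^*(C,-k))_{k\in I}$ have this property. The next corollary is a converse.

\begin{corollary}
\label{cor.kummer}
Let $K$ and $p$ be as in Theorem \ref{thm.ray}, let $(c_k)$ satisfy the Kummer congruences, and let $e\ge1$. The proportion of ray classes $C$ modulo $\ff_n$ such that $\z^*(C,-k)\equiv c_k \bmod p^e$ for all $k\in I$ has a positive limit.
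\end{corollary}

We also recover the usual heuristic for irregular primes, with partial zeta values in place of Bernoulli numbers.

\begin{corollary}
\label{cor.irr}
In each of the three families, the $p-3$ numbers $\z(C,-1),\dots,\z(C,3-p)$ are asymptotically independent and uniformly distributed modulo $p$.
\end{corollary}

\subsection{Does this prove Iwasawa's conjecture?}

It does not. That conjecture predicts $\mu=0$ for the $p$-adic $L$-function of every totally even ray class character. Such a function is a sum over all the classes of a ray class group, and the distribution of the summands does not control the sum modulo $p$. Our theorems are about the summands only. For recent work on $\mu$-invariants of modular forms, see \cite{GZ,HY}.

The closest earlier results that we know are the following. The denominators of the numbers $\z(A,-k)$ were studied by Duke \cite{Du} and Bekki--Sakamoto \cite{BS}. The real distribution of $\z(A,0)$, in the ordering by regulator, is due to Sarnak and Mozzochi \cite{Sa2,Mo}. Equidistribution modulo $p$ of finitely many modular symbols, on average over the denominator, was proved by Lee--Sun \cite{LS} and Constantinescu--Nordentoft \cite{CN}. Random models for the Iwasawa series of quadratic characters were proposed in \cite{EJV}.

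The tools we use are classical. Periods of Siegel units give zeta values by Meyer and Siegel \cite{Me,Si}, and were organized into $p$-adic measures by Darmon--Dasgupta \cite{DD}. The reading of zeta values as linking numbers in a torus bundle is explained in \cite{BCG}. Lemma \ref{lem.fix} is a Chebotarev theorem of the kind proved in \cite{PP}, and the $q$-expansion argument of Lemma \ref{lem.prim} is that of Kubert--Lang \cite[Chapter 4]{KL}.

\subsection{Plan of the proof}

In Section \ref{sec.per} we reduce both theorems to cancellation in character sums, and express the terms of these sums as periods. We prove Theorem \ref{thm.ray} in Section \ref{sec.ray} and Theorem \ref{thm.class} in Section \ref{sec.class}. The corollaries are deduced in Section \ref{sec.cor}.

\section{Zeta values as periods}
\label{sec.per}

\subsection{Distributions}

We identify $\Lambda$ with the ring of $\BZ_p$-valued measures on $\BZ_p^\times$, by the rule $F_i(u^k-1)=\int x^k\,dF$ for $k\equiv i$. It lies in the $\Lambda$-module $\mathcal D$ of $\BQ_p$-valued distributions, which carries the topology of pointwise convergence. A \emph{test function} is a locally constant $\phi:\BZ_p^\times\to\BZ$, extended by zero to $\BZ_p$. A ray class $C$ defines a distribution
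$$
z_C(\phi)=\Bigl(\sum_{\fa\in C}\phi(N\fa)N\fa^{-s}\Bigr)\Big|_{s=0}.
$$

Since $p$ is unramified, there is a totally positive $\alpha\equiv1\bmod\ff$ whose norm $a$ generates $\BZ_p^\times$ topologically. Put $\theta=1-a[a]\in\Lambda$, where $[a]$ is the Dirac measure at $a$. The theorem of \cite{CS,DR} says that $\theta z_C\in\Lambda$ and that
$$
\int x^k\,d(\theta z_C)=(1-a^{k+1})\z^*(C,-k)\qquad(k\ge0).
$$
The element $\theta$ acts on $\mathcal D$ as a homeomorphism, because $[a]$ has finite order at each finite level and $a$ is not a root of unity. Its components in $\Lambda$ are units, except the one with $i=-1$, which is a unit times $u(1+T)-1$. Hence the compact group $\Lambda'=\theta^{-1}\Lambda$ does not depend on $a$, and
$$
\Lambda'=\Lambda\oplus\BZ_p\beta,
$$
where $\beta$ equals $(u(1+T)-1)^{-1}$ in the component $i=-1$ and $0$ in the others. Write $z\mapsto z^{\reg}$ for the projection to $\Lambda$. Comparison with \eqref{eq.interp} gives $z_C^{\reg}=F_C$. Since the component $i=0$ has no pole, we also have
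\begin{equation}
\label{eq.bounded}
z_C(\phi)\in\BZ_p\quad\text{if $\phi$ is invariant under the group $\mu_{p-1}$ of roots of unity in $\BZ_p^\times$.}
\end{equation}

Fix a character $\psi:\BQ_p\to\BC^\times$ with kernel $\BZ_p$.

\begin{lemma}
\label{lem.weyl}
Consider a sequence of finite sets of classes. Suppose that the mean of $\psi(z_C(\phi)/p^e)$ tends to $0$ for every $e\ge1$ and every test function $\phi\not\equiv0\bmod p^e$. Then the Iwasawa series equidistribute in $\Lambda$.

If the series lie in $\Lambda_0$, and the mean tends to $0$ whenever $\phi$ is nonconstant modulo $p^e$ on $\BZ_p^\times$, then they equidistribute in $\Lambda_0$.
\end{lemma}

\begin{proof}
The characters $z\mapsto\psi(z(\phi)/p^e)$ form a group which separates the points of $\Lambda'$, so they are all of its characters. Such a character is trivial on $\Lambda$ (resp.\ $\Lambda_0$) exactly when $\phi$ is zero (resp.\ constant) modulo $p^e$. Thus every weak limit of the counting measures of the $z_C$ is invariant under translation by $\Lambda$ (resp.\ $\Lambda_0$). Now apply the projection $z\mapsto z^{\reg}$.
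\end{proof}

\subsection{Siegel functions}

The group $\Gamma=\SL_2(\BZ)$ acts on the upper half plane $\BH$, and on row vectors from the right. For $y=(y_1,y_2)\in\BR^2$ and $\tau\in\BH$, put $q=e^{2\pi i\tau}$, $q_y=e^{2\pi i(y_1\tau+y_2)}$ and
$$
g_y(\tau)=-q^{(y_1^2-y_1+1/6)/2}\,e^{\pi iy_2(y_1-1)}(1-q_y)\prod_{j\ge1}(1-q^jq_y)(1-q^j/q_y).
$$
As a function of $y$ it vanishes only on $\BZ^2$, and it has winding number $\pm1$ around each lattice point. For $h\in\BZ^2$ and $\g\in\Gamma$ we have \cite[Chapter 2]{KL}
\begin{equation}
\label{eq.trans}
g_{y+h}(\tau)=\pm e^{\pi i\det(y,h)}g_y(\tau),\qquad g_y(\g\tau)=\kappa(\g)g_{y\g}(\tau),
\end{equation}
where the sign depends only on $h$, and $\kappa(\g)^{12}=1$. If $y\in L^{-1}\BZ^2$, then $g_y$ is invariant under $\Gamma(12L^2)$.

For fixed nonzero $y\in\BQ^2/\BZ^2$, consider the form $\w_y=\frac1{2\pi i}\,d\log g_y$ on $\BH$. It satisfies
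\begin{equation}
\label{eq.omega}
\w_{-y}=\w_y,\qquad \g^*\w_y=\w_{y\g},\qquad \sum_{py'=y}\w_{y'}=\w_y.
\end{equation}

\subsection{The formula of Meyer and Siegel}
\label{sub.MS}

Let $\fb$ be a fractional ideal of $K$, with a basis $w_1,w_2$ such that $w_1'w_2-w_1w_2'>0$. We identify $y\in\BQ^2$ with $y_1w_1+y_2w_2\in K$, and put $Q(y)=N(y)/N\fb$. This is a primitive integral form of discriminant $D$. It takes every unit value modulo $p^r$ equally often, since the norm is surjective on $p$-adic units.

Multiplication by $\ep$ is given by $y\mapsto y\g$ for a primitive hyperbolic matrix $\g=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in\Gamma$ of trace $t>2$. The matrix determines the form:
\begin{equation}
\label{eq.form}
f\,Q(y)=\det(y,y\g),\qquad f=\gcd(b,c,d-a),\qquad t^2-4=f^2D.
\end{equation}

\begin{proposition}[\cite{Me,Si}]
\label{prop.MS}
Let $\Phi$ be a finitely supported function on $\BQ^2/\BZ^2$ which is invariant under $\g^n$ and has $\Phi(0)=0$. Then, for any $\tau\in\BH$,
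$$
\Bigl(\sum_{y}\Phi(y)Q(y)^{-s}\Bigr)\Big|_{s=0}=-\int_\tau^{\g^n\tau}\sum_{y\in\BQ^2/\BZ^2}\Phi(y)\,\w_y,
$$
where the sum on the left runs over the totally positive $y\in K$ modulo $\ep^{n\BZ}$.
\end{proposition}

The classical statement is the case where $\Phi$ is the indicator function of one orbit, and the general case follows by linearity. The sign will play no role.

\section{Ray classes of a single field}
\label{sec.ray}

\subsection{Periodic points of a punctured torus}

The matrix $\g$ acts on $\BT=\BR^2/\BZ^2$, with eigenvalues $\ep^{\pm1}$. Let $P\subset\BT$ be a finite invariant set, and let $Y$ be the quotient of $(\BT\setminus P)\times\BH$ by the identification $(y,\g\tau)\sim(y\g,\tau)$. Up to homotopy, $Y$ is a mapping torus with fiber $\BT\setminus P$. A point $x\notin P$ fixed by $\g^n$ defines a loop $\ell_{x,n}=\{x\}\times[\tau,\g^n\tau]$ in $Y$.

\begin{lemma}
\label{lem.fix}
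Let $\rho$ be a character of $H_1(Y,\BZ)$ of finite order which is nontrivial on the image of $H_1(\BT\setminus P,\BZ)$. There is a number $\vartheta<\ep$ such that
$$
\sum_{x\g^n=x,\ x\notin P}\rho(\ell_{x,n})=O(\vartheta^n).
$$
\end{lemma}

\begin{proof}
The restriction of $\rho$ to the fiber defines a connected cyclic cover $\Sigma\to\BT$, branched at most over $P$, whose deck group is a nontrivial subgroup $H$ of $\BC^\times$. This restriction is $\g$-invariant, so $\g$ lifts to a homeomorphism $\tilde\g$ of $\Sigma$ commuting with $H$. If $x\notin P$ is fixed by $\g^n$, then $\tilde\g^n$ acts on the fiber over $x$ as an element $h_n(x)\in H$. By the definition of monodromy, $\rho(\ell_{x,n})=\kappa^nh_n(x)^{\pm1}$, with a fixed root of unity $\kappa$ and a fixed sign. So it suffices to bound $\sum_xh_n(x)$.

Let $V$ be the subspace of $H_1(\Sigma,\BC)$ on which each $h\in H$ acts as the scalar $h$. Multiply the Lefschetz formula for $h^{-1}\tilde\g^n$ by $h$, and sum over $H$. The fixed points not lying over $P$ have index $-1$. Those over $P$ are bounded in number and in index. The groups $H_0$ and $H_2$ do not contribute, since $H$ is nontrivial. We obtain
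$$
\sum_xh_n(x)=\operatorname{tr}(\tilde\g^n\mid V)+O(1).
$$

The map $\tilde\g$ is Anosov or pseudo-Anosov, with dilatation $\ep$ and orientable foliations. For such a map, one eigenvalue on $H_1$, counted with multiplicity, has absolute value $\ep$, and all the others are strictly smaller \cite[Theorem 5.3]{Mc}. The eigenvalue $\ep$ already occurs on the $H$-invariant part $H_1(\BT,\BC)$. Therefore the spectral radius on $V$ is less than $\ep$.
\end{proof}

\subsection{A closed form on the mapping torus}

Let $L$ be a power of $p$, and take $P=L^{-1}\BZ^2/\BZ^2$.

\begin{lemma}
\label{lem.form}
Let $c:(\BZ/L)^2\to\BZ$ be even and $\g$-invariant, with $\sum_vc(v)=0$. There is a homomorphism $\Omega:H_1(Y,\BZ)\to\BQ$ which takes the value $\pm c(v)$ on a small circle around the puncture $-v/L$, and satisfies
$$
\Omega(\ell_{x,n})=\int_\tau^{\g^n\tau}\sum_vc(v)\,\w_{x+v/L}.
$$
\end{lemma}

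\begin{proof}
Represent each $v$ by the integer vector with entries in $(-L/2,L/2)$. Since $c$ is even, $\sum c(v)v=0$. For $y\in\BR^2\setminus L^{-1}\BZ^2$ set
$$
G(y,\tau)=\prod_vg_{y+v/L}(\tau)^{c(v)}.
$$
By \eqref{eq.trans}, $G$ is invariant under translation of $y$ by $\BZ^2$.

Next write $v\g=v^*+Lh_v$, where $v^*$ is again a representative. As $c(v^*)=c(v)$, we have $\sum c(v)h_v=0$. By \eqref{eq.trans}, the quotient $G(y,\g\tau)/G(y\g,\tau)$ is a constant root of unity times
$$
\exp\Bigl(\pi i\sum_vc(v)\det(y\g+v^*/L,\,h_v)\Bigr).
$$
The dependence on $y$ cancels, so this too is a constant root of unity.

Thus some power of $G$ descends to a map $Y\to\BC^\times$. Hence $\frac1{2\pi i}\,d\log G$, with the differential taken in both $y$ and $\tau$, is a closed form on $Y$ with rational periods. Its period map has the stated properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm.ray}}

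We begin with the modulus. Let $\fq$ be a prime divisor of $\ff_n$. The order of $\ep$ modulo $\fq$ is $1$ or $n$. In the first case $\fq$ divides both $\ep-1$ and $n$, which is impossible for large $n$. So $N\fq>n$, and in particular $\ff_n$ is prime to $p$. Since $N\ff_n\asymp\ep^n$, there are $O(n/\log n)$ such primes, and
\begin{equation}
\label{eq.prim}
\sum_{\fq\mid\ff_n}N\fq^{-1}=O(1/\log n).
\end{equation}

Fix representatives $\fb$ of the narrow ideal classes. The ray classes modulo $\ff_n$ in the narrow class of $\ff_n\fb^{-1}$ correspond to the $\ep$-orbits of generators of the module $M_n=\ff_n^{-1}\fb/\fb$. The class $C(x)$ of a generator $x$ consists of the ideals $\alpha\ff_n\fb^{-1}$, with $\alpha\in x+\fb$ totally positive and taken modulo $\ep^{n\BZ}$. Every such orbit has $n$ elements. By \eqref{eq.prim}, all but a proportion $o(1)$ of the elements of $M_n$ are generators.

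Let $\phi\not\equiv0\bmod p^e$ be a test function, defined modulo $p^r$. By Lemma \ref{lem.weyl}, we must show for each $\fb$ that the mean of $\psi(z_{C(x)}(\phi)/p^e)$ tends to $0$.

We first pass to a function of sum zero. Put $L=p^{r+e}$ and $\sigma=\sum_{a\bmod p^r}\phi(a)$. Let $\mathbf 1_\mu$ be the indicator function of $\mu_{p-1}+L\BZ_p$, and set
$$
\phi'=(p-1)\phi-p^e\sigma\mathbf 1_\mu.
$$
Then $\sum_{a\bmod L}\phi'(a)=0$ and $\phi'\not\equiv0\bmod p^e$. By \eqref{eq.bounded},
$$
\psi\bigl(z_C(\phi)/p^e\bigr)=\psi\bigl(z_C(\phi')/R\bigr),\qquad R=(p-1)p^e.
$$

Splitting the primes $n$ into finitely many subsequences, we may assume that $N\ff_n$ is constant modulo $L$. The function $c(v)=\phi'(N\ff_n\cdot Q(v))$ on $(\BZ/L)^2$ is then independent of $n$. It satisfies the hypotheses of Lemma \ref{lem.form}, and $c\not\equiv0\bmod p^e$.

Multiplication by $L$ permutes the generators of $M_n$, so we may average over the classes $C(Lx)$. Lift $x$ to $\ff_n^{-1}\fb$; its coordinates are $p$-integral. If $\alpha=Lx+v$ with $v\in\fb$, the norm of $\alpha\ff_n\fb^{-1}$ is congruent to $N\ff_n\cdot Q(v)$ modulo $L$, and $\alpha/L=x+v/L$. Scaling all norms by a constant does not change the value at $s=0$. Proposition \ref{prop.MS} and Lemma \ref{lem.form} therefore give
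$$
z_{C(Lx)}(\phi')=-\Omega(\ell_{x,n}).
$$
The character $\rho=\psi(-\Omega/R)$ of $H_1(Y,\BZ)$ has finite order, and it is nontrivial on the circle around some puncture. It remains to show that
\begin{equation}
\label{eq.goal}
\sum_{0\ne x\in M_n}\rho(\ell_{x,n})=o(\ep^n).
\end{equation}

A fixed point $x$ of $\g^n$ lies in $M_n$ if and only if the integer vector $x(\g^n-1)$ has trivial image in the finite group $B=\BZ^2/\BZ^2(\g-1)$. Filling in the punctures of $Y$ gives a space with fundamental group $\BZ^2\rtimes\BZ$ and first homology $B\oplus\BZ$. The $B$-component of $\ell_{x,n}$ is, up to sign, the image of $x(\g^n-1)$. So the sum in \eqref{eq.goal} is the average, over the characters $\rho'$ of $B$, of the sums of Lemma \ref{lem.fix} for $\rho\rho'$. Each $\rho'$ is trivial on the circles around the punctures, so $\rho\rho'$ is nontrivial on the fiber. Lemma \ref{lem.fix} now gives \eqref{eq.goal}. \qed

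\section{Ideal classes of varying fields}
\label{sec.class}

\subsection{Periods on congruence subgroups}

Let $L=p^r$ with $r\ge1$, and let $\BX_L$ be the set of vectors in $(\BZ/L)^2$ which are not divisible by $p$. For $c:\BX_L\to\BZ$ put $\w_c=\sum c(v)\w_{v/L}$. If $12L^2$ divides $m$, then
$$
\Psi_c(\delta)=\int_\tau^{\delta\tau}\w_c
$$
is a homomorphism $\Gamma(m)\to\BZ$, independent of $\tau$. The following lemma says that no congruence condition makes it vanish modulo $p^e$.

\begin{lemma}
\label{lem.prim}
If $c$ is even and nonconstant modulo $p^e$, then $\Psi_c$ is nonzero modulo $p^e$, for every multiple $m$ of $12L^2$.
\end{lemma}

\begin{proof}
For constant $c$ we have $\w_c=0$, as $\Gamma$ has no nonzero holomorphic modular form of weight two. After subtracting a constant and dividing by a power of $p$, we may thus assume that $e=1$. If $L>p$ and $c\bmod p$ factors through $\BX_{L/p}$, the last relation of \eqref{eq.omega} lets us replace $L$ by $L/p$. So we may assume that $L$ is minimal.

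Suppose that $\Psi_c\equiv0\bmod p$. Then a $p$-th root of $G=\prod g_{v/L}^{c(v)}$ is a modular function for $\Gamma(m)$ without poles in $\BH$. Put $\xi=e^{2\pi i/L}$. Up to a constant and a power of $q$,
$$
G=1+a_1q^{1/L}+\cdots\in\BZ[\xi][[q^{1/L}]],\qquad a_1=-2\sum_{b=0}^{L-1}c(1,b)\xi^b.
$$
The series $G^{1/p}=1+(a_1/p)q^{1/L}+\cdots$ has coefficients in $\BQ(\xi)$. Their denominators are bounded, because $\Gamma(m)$ is a congruence subgroup (multiply by a power of the discriminant $\Delta$ and use \cite[Theorem 3.52]{Sh}). By Gauss's lemma they are integral. Hence $a_1\in p\BZ[\xi]$.

It follows that $\sum_bc(1,b)Z^b$ is divisible in $\mathbb F_p[Z]$ by the cyclotomic polynomial $\sum_{j=0}^{p-1}Z^{jL/p}$. The quotient has degree less than $L/p$, so $c(1,b)\bmod p$ has period $L/p$ in $b$.

Since $\Gamma(m)$ is normal, the same argument applies to every translate of $c$ by $\Gamma$. We conclude that
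\begin{equation}
\label{eq.period}
c\bigl(v+\tfrac Lp\,w\bigr)\equiv c(v)\bmod p\qquad\text{whenever } \det(v,w)\not\equiv0\bmod p.
\end{equation}
If $L=p$, this says that $c\bmod p$ takes the same value at any two independent vectors, so it is constant. If $L>p$, write an arbitrary $w$ as the sum of two vectors, each independent of $v$ modulo $p$, and apply \eqref{eq.period} twice. Then $c\bmod p$ factors through $\BX_{L/p}$. Both cases contradict our assumptions.
\end{proof}

\subsection{Counting closed geodesics}

Let $\mathcal P(X)$ be the set of primitive hyperbolic conjugacy classes of $\Gamma$ with trace greater than $2$ and larger eigenvalue at most $X$. Equation \eqref{eq.form} attaches $f$, $Q$ and $D$ to any such matrix. Taking $\fb\in A^{-1}$ in Section \ref{sub.MS} identifies the pairs $(K,A)$ having $\ep\le X$ with the classes in $\mathcal P(X)$ for which $D$ is fundamental. We use two known facts.
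\begin{itemize}
\item[(a)] We have $|\mathcal P(X)|\sim X^2/(2\log X)$. For every finite quotient of $\Gamma$, the classes in $\mathcal P(X)$ equidistribute among its conjugacy classes in proportion to their sizes. This is the prime geodesic theorem twisted by representations of finite image, in weights $0$ and $1$; see \cite{Sa1} and \cite[Chapter 10]{He}.
\item[(b)] If $\nu(t)$ is the number of primitive classes of trace $t$, then $\nu(t)(\log t)/t$ has bounded mean square \cite{Pe}.
\end{itemize}

Let $E\ge p$ be an integer. Call $\g$ \emph{$E$-good} if every integer $s$ with $s^2\mid t^2-4$ divides $E!$.

\begin{lemma}
\label{lem.sieve}
Let $L=p^r$ with $r\ge1$, and $m=12L^2(E!)^4$.
\begin{enumerate}
\item The classes in $\mathcal P(X)$ which are not $E$-good have proportion $O(E^{-1/4})$.
\item For an $E$-good matrix, its residue modulo $m$ determines $Q\bmod L$, $D\bmod p$, and whether $D$ is fundamental.
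\item Each of $\mathcal F^\pm(X)$ has positive lower density in $\mathcal P(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\g$ is not $E$-good, then $s^2\mid(t-2)(t+2)$ for some $s>E$. So one of $t\pm2$ is divisible by the square of an integer at least $\sqrt E/2$. There are $O(XE^{-1/2})$ such traces $t\le X+1$. Now apply (b) and the Cauchy--Schwarz inequality.

(2) Since $f^2\mid t^2-4$, we have $f=\gcd(b,c,d-a,E!)$. By \eqref{eq.form}, the residue of $\g$ determines $Q$ modulo $L$ and $D$ modulo $4p(E!)^2$. Moreover $D$ fails to be fundamental exactly when $D/s^2$ is an integer congruent to $0$ or $1$ modulo $4$ for some $s>1$, and any such $s$ divides $E!$.

(3) Choose $\g_0$ in the family, of trace $t_0$, and $E_0\ge p$ such that $t_0^2-4$ divides $E_0!$. Let $m_0$ be the corresponding modulus. Suppose that $\g\equiv\g_0\bmod m_0$, and that $l^2\nmid t^2-4$ for all primes $l>E_0$. Then $\g$ is $E_0$-good, so it belongs to the family by (2).

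For odd $l$, the matrices in $\SL_2(\BZ/l^2)$ of trace $\pm2$ have proportion less than $1$, and this proportion is $O(l^{-2})$. Indeed, once $a$ and the trace are fixed, the equation $bc=ad-1$ has at most $3l^2$ solutions. By (a), the conditions at $m_0$ and at the primes $E_0<l\le E$ hold with a density bounded below independently of $E$. By (1), the conditions at the primes $l>E$ remove a proportion $O(E^{-1/4})$. Taking $E$ large proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm.class}}

Fix one of the two families. Let $\phi$ be a test function, defined modulo $L$, which is nonzero modulo $p^e$ in the split case and nonconstant modulo $p^e$ in the inert case. By Lemma \ref{lem.weyl} and Lemma \ref{lem.sieve}(3), it suffices to prove that
\begin{equation}
\label{eq.goal2}
\sum_{(K,A)\in\mathcal F^\pm(X)}\psi\bigl(z_A(\phi)/p^e\bigr)=o(|\mathcal P(X)|).
\end{equation}

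Fix $E$ and $m$ as in Lemma \ref{lem.sieve}. Call an element of $\SL_2(\BZ/m)$ \emph{admissible} if it is the reduction of an $E$-good matrix of the family. The admissible elements form a union of conjugacy classes, and each of them determines a form $Q$ modulo $L$.

For any $\g\in\Gamma$ with admissible reduction, let $c_\g=\phi\circ Q$ on $\BX_L$. This function is even and $\g$-invariant. It is also nonconstant modulo $p^e$. Indeed, $Q$ takes all unit values, and in the split case it takes nonunit values on $\BX_L$ as well, where $c_\g$ vanishes. Define
$$
\Theta(\g)=\psi\Bigl(-p^{-e}\int_\tau^{\g\tau}\w_{c_\g}\Bigr),
$$
and put $\Theta(\g)=0$ when the reduction of $\g$ is not admissible. The integral is rational by \eqref{eq.trans}. By \eqref{eq.omega} it is independent of $\tau$, and $\Theta$ is a class function. For $\g$ with admissible reduction and $\delta\in\Gamma(m)$, we have
\begin{equation}
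\label{eq.shift}
\Theta(\delta\g)=\psi\bigl(-\Psi_{c_\g}(\delta)/p^e\bigr)\,\Theta(\g).
\end{equation}

Let $\Gamma'\subset\Gamma(m)$ be the common kernel of the maps $\Psi_c\bmod p^e$, over all $c:\BX_L\to\BZ$. It is normal of finite index in $\Gamma$, and $\Theta$ factors through $\Gamma/\Gamma'$. By Lemma \ref{lem.prim}, the character of $\Gamma(m)/\Gamma'$ in \eqref{eq.shift} is nontrivial. So $\Theta$ sums to zero over every coset of $\Gamma(m)/\Gamma'$. Fact (a) now gives
$$
\sum_{\g\in\mathcal P(X)}\Theta(\g)=o(|\mathcal P(X)|).
$$

Finally, let $\g$ be $E$-good. If it lies outside the family, then $\Theta(\g)=0$ by Lemma \ref{lem.sieve}(2). If it corresponds to a pair $(K,A)$ in the family, the ideals in $A$ are the $\alpha\fb^{-1}$ with $\alpha\in\fb$ totally positive modulo $\ep^\BZ$, and their norms are the $Q(\alpha)$. Proposition \ref{prop.MS} then gives $\Theta(\g)=\psi(z_A(\phi)/p^e)$. By Lemma \ref{lem.sieve}(1), the left side of \eqref{eq.goal2} is therefore $(o(1)+O(E^{-1/4}))\,|\mathcal P(X)|$. Letting $E\to\infty$ completes the proof. \qed

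\section{Iwasawa invariants and congruences}
\label{sec.cor}

\begin{proof}[Proof of Corollary \ref{cor.mu}]
Under Haar measure on $\Lambda$, the coefficients of the $p-1$ series are independent and uniform modulo $p$. The same is true on $\Lambda_0$, except that the constant term of $F_0$ is zero. The condition that $\mu=0$ and $\lambda=j$ says that the first $j$ coefficients vanish modulo $p$ and the next one does not. It is open and closed, and has measure $(1-1/p)p^{-j}$. This gives the limiting frequencies and their independence. Since the frequencies sum to $1$, the statement about $\mu$ follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.kummer}]
The vectors $(\int x^k\,dF)_{k\in I}$, for $F\in\Lambda$, form a lattice in $\BQ_p^I$. Its dual lattice consists of the polynomials $\sum_{k\in I} a_kx^k$ which are integral on $\BZ_p^\times$. By biduality, $(c_k)$ is the vector of moments of some measure. The required congruences thus define a nonempty open and closed subset of $\Lambda$, and Theorem \ref{thm.ray} applies.
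\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.irr}]
Let $1\le k\le p-3$, and let $\mathcal C$ be the ray class group. In $\BQ_p[\mathcal C]$ we have
$$
\sum_C\z^*(C,-k)[C]=\prod_{\fp\mid p}\bigl(1-N\fp^{\,k}[\fp]\bigr)\sum_C\z(C,-k)[C].
$$
The product lies in $1+p\BZ_p[\mathcal C]$. Hence $\z(C,-k)$ is $p$-integral, and
$$
\z(C,-k)\equiv\z^*(C,-k)\equiv F_{C,k}(0)\bmod p.
$$
These are the constant terms of $p-3$ distinct components of $F_C$, none of which has index $0$. The corollary follows from Theorems \ref{thm.ray} and \ref{thm.class}.
\end{proof}

\end{document}
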